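\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbf R}
\newcommand{\CC}{\mathbf C}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\Ab}{\mathbf A}
\newcommand{\G}{\mathbf G}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ec}{\mathcal E}
\newcommand{\pp}{\mathfrak p}

\title[The exceptional spectrum of hyperbolic manifolds]{The exceptional spectrum of congruence hyperbolic manifolds: the complex and quaternionic cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

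\begin{abstract}
Bergeron and Clozel proved that, on a complex or quaternionic hyperbolic manifold of congruence type, the eigenvalues of the Laplacian on $k$-forms which lie below the tempered spectrum, and not too close to it, are even integers. We determine exactly which integers occur, in every degree and in every commensurability class. This follows from a classification of the non-tempered automorphic representations of $\U(n,1)$ and $\Sp(n,1)$ with integral infinitesimal character, regular or singular. As an application we obtain optimal spectral gaps on forms, without assuming the Ramanujan conjecture.
\end{abstract}
\maketitle

\section{Introduction}

This paper is about the small eigenvalues of the Laplacian $\Delta_k$ on the $k$-forms of $\Gamma\backslash X$. Here $X=G/K$, the group $G$ is $\U(n,1)$ or $\Sp(n,1)$ with $n\ge2$, and the curvature of $X$ is pinched between $-4$ and $-1$. We fix a totally real field $F$ and an $F$-group $\G$ which is equal to $G$ at one real place $w_0$ and compact at the others, and $\Gamma$ runs over the congruence subgroups of $\G(F)$. In the complex case, $\G$ is the unitary group of a central simple algebra of degree $n+1$ over a CM extension $E/F$, with an involution of the second kind. We write $d$ for the index of this algebra, so that $d=1$ when $\G$ is defined by a hermitian form over $E$.

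Let $N=n+1$ in the complex case and $N=2n+3$ in the quaternionic case. Let $\theta<\frac12$ be a bound towards the Ramanujan conjecture at the archimedean places for all $\GL(j)$ with $j\le N$, and put $\varepsilon=4\theta^2<1$. One may take $\theta=\frac12-\frac1{N^2+1}$ \cite{LRS}, \cite[Ch.~7]{BCast}. Let $\alpha_k$ be the bottom of the continuous spectrum of $\Delta_k$ on $X$. The main theorem of Bergeron and Clozel \cite{BC}, which followed their work on real hyperbolic manifolds \cite{BCinv}, says that every eigenvalue below $\alpha_k-\varepsilon$ is an even integer. We replace the even integers by the exact list.

\begin{thm}\label{main}
Let $\Ec_k\subset4\ZZ\cap(0,\alpha_k-\varepsilon)$ be the finite set defined below.
\begin{enumerate}
\item For every congruence subgroup $\Gamma\subset\G(F)$, the spectrum of $\Delta_k$ on $\Gamma\backslash X$ is contained in $\{0\}\cup\Ec_k\cup[\alpha_k-\varepsilon,+\infty)$.
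\item There is a congruence subgroup $\Gamma\subset\G(F)$ such that, for all $k$, every element of $\Ec_k$ is an $L^2$ eigenvalue of $\Delta_k$ on $\Gamma\backslash X$.
\end{enumerate}
\end{thm}

By Hodge duality we may assume that $h=\frac12\dim_\RR X-k$ is $\ge0$. A \emph{segment} of length $r$ is a set $[b,b+r-1]=\{b,b+1,\dots,b+r-1\}$. A multiset \emph{contains} a family of segments if it contains their union counted with multiplicities.

\medskip
\noindent\emph{The complex case.} Here $\alpha_k=\max(h,1)^2$. Consider integers
\[
0\le u<y<x<v\le n,\qquad x+y=u+v,\qquad v-u\ge h,
\]
and the multiset obtained from $\{0,\dots,n\}$ by deleting $u,v$ and doubling $x,y$. We require that, for some $r$, it contain a family of $d/\gcd(d,r)$ segments of length $r$, exactly one of which contains both $x$ and $y$. Then $\Ec_k$ is the set of the resulting numbers $4(x-u)(y-u)$ which are $<\alpha_k$. For $d=1$ the requirement always holds, and
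\[
\Ec_k=\{4ij:\ i,j\ge1,\ n-k\le i+j\le n,\ 4ij<(n-k)^2\}.
\]

\noindent\emph{The quaternionic case.} Here\footnote{We recompute $\alpha_k$ in \S\ref{Mtypes}. In the table of \cite[Theorem 2.4]{CP} the two expressions for $1\le k\le n$ appear to be interchanged; for instance $\alpha_1=4n^2$.}
\begin{equation}\label{alpha}
\alpha_k=\begin{cases}\max(h,1)^2&\text{if }h\le n,\\ \min\{(h+1)^2,\ h^2+8(h-n)\}&\text{if }h>n.\end{cases}
\end{equation}
Call a triple of integers $(u,v,m)$ \emph{$k$-admissible} if
\begin{gather*}
1\le u<v\le n+1,\qquad 1\le m\le u+v,\qquad m\equiv u+v\pmod 2,\\
h\le u+v-\max(1,|v-u-m|),
\end{gather*}
and if moreover $h\not\equiv2u+2\pmod4$ when $m=v-u=1$. Then $\Ec_k$ is the set of numbers in $(0,\alpha_k)$ of the form
\[
2(u^2+v^2-x^2-y^2),
\]
where $x,y\in\ZZ$, the triple $(u,v,x+y)$ is $k$-admissible, and
\begin{equation}\label{types}
|y|<x\le u\qquad\text{or}\qquad u\le y<x\le v.
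\end{equation}
This set does not depend on $\G$. For $n=3$ one finds $\Ec_0=\{24,40,48\}$, $\Ec_1=\{24,32\}$, $\Ec_2=\{16\}$, $\Ec_3=\{8\}$, and $\Ec_4=\Ec_5=\Ec_6=\emptyset$.

\begin{cor}\label{gap}
As $\Gamma$ runs over the congruence subgroups of $\G(F)$, the positive spectrum of $\Delta_k$ has the following minimum:
\[
\begin{array}{ll}
4(n-k-1)&\text{if $G=\U(n,1)$, $d=1$ and $k\le n-3$;}\\
8(n-\lfloor k/2\rfloor)&\text{if $G=\Sp(n,1)$, $k<n$ and $(n,k)\ne(2,1)$;}\\
4(2n-k-1)&\text{if $G=\Sp(n,1)$ and $n\le k\le 2n-3$.}
\end{array}
\]
For these groups, $\Ec_k$ is empty in the other degrees $k\le\frac12\dim_\RR X$.
\end{cor}

Theorem \ref{main} is deduced from Theorems \ref{TU} and \ref{TSp}, which concern representations and so apply to all homogeneous vector bundles. For instance, every non-tempered irreducible unitary representation of $\Sp(n,1)$ with integral infinitesimal character is automorphic, for every $\G$.

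Here is what was known. On functions, exceptional eigenvalues are constructed in \cite{BC} by the method of Burger, Li and Sarnak \cite{BLS}; see also the discussion in \cite{MO}. In the complex case, part (1) with the list for $d=1$ is in \cite{BC}. The values attached to the Hodge types $(p,p)$ are realised in \cite[Th\'eor\`eme 6.5.1]{BCast}, and \cite{BC} leaves open whether the others occur. When $d=1$ the discrete spectrum has since been described by the multiplicity formula of Chen and Zou \cite{CZ}, which offers another route to that case. When $d>1$, the divisibility by $d$ in our condition is of the kind found by Clozel \cite{Cl} for cohomology. For $\Sp(n,1)$, cohomological representations can be constructed by theta series \cite{Li} or, when $\G$ is split at all finite places, by Ta\"ibi's multiplicity formula \cite{Ta}. The representations needed here have singular infinitesimal character, and $\G$ is arbitrary.

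We use no multiplicity formula for $\G$. The local step (\S\ref{real}) computes Arthur's stable characters on $G$ modulo $2$. The global step (\S\ref{global}) builds a parameter out of Hecke characters and removes the endoscopic terms with a stabilising function, in the sense of Labesse \cite{La}. The two families of groups are treated in \S\ref{SU} and \S\ref{SSp}.

We do not improve $\varepsilon$. The interval $[\alpha_k-\varepsilon,\alpha_k)$ is the only part of the positive axis left undecided, since every point of $[\alpha_k,+\infty)$ is a limit of points of the spectra \cite[Th\'eor\`eme 2.4.6]{BCast}. The Ramanujan conjecture would remove it. Like \cite{BC}, we take as given the theorems of Arthur \cite{Ar} and Mok \cite{Mok}, which rest on the stabilisation of the ordinary and twisted trace formulas; see \cite{AGIKMS} for a discussion of their foundations.

\section{Parameters and stable characters}\label{real}

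\subsection{Notation}
Let $\mathfrak g=\mathfrak k\oplus\pp$ be the complexified Cartan decomposition and $MA$ a minimal Levi subgroup of $G$, with $A=\{a_t\}$ parametrised by arc length. Put $\Lambda=\frac n2+\ZZ$ in the complex case and $\Lambda=\ZZ$ in the quaternionic case. An irreducible representation $\sigma$ of $M$ is a pair $(m,P)$, as follows.
\begin{itemize}
\item If $M=\U(1)\times\U(n-1)$, then $m\in\ZZ$ is the character of $\U(1)$, and $P\subset\Lambda$ is the set of the $n-1$ coordinates of the infinitesimal character of the second factor.
\item If $M=\Sp(1)\times\Sp(n-1)$, then $m\ge1$ is the dimension of the representation of $\Sp(1)$, and $P\subset\ZZ_{>0}$ is defined in the same way.
\end{itemize}
Write $I(x,y;P)$ for the normalised principal series induced from $\sigma\otimes e^{\nu t}$, where
\[
x+y=m,\qquad x-y=\nu,
\]
and $J(x,y;P)$ for its Langlands quotient when $\nu>0$. The other constituents are tempered or have a smaller $\nu$. The infinitesimal character is $(x,y,P)$. We call it \emph{integral} if $x\in\Lambda$, or equivalently $y\in\Lambda$. Every non-tempered irreducible unitary representation is some $J(x,y;P)$ with $\nu>0$ real.

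We say that a representation of $G$ \emph{occurs} if it embeds in $L^2(\Gamma\backslash G)$ for some congruence subgroup $\Gamma\subset\G(F)$. It then does so for all smaller $\Gamma$. A representation contributes to the $k$-forms when it shares a $K$-type with $\wedge^k\pp$. By Frobenius reciprocity, some constituent of $I(x,y;P)$ does so if and only if $\sigma\subset\wedge^k\pp$. By Kuga's lemma the eigenvalue is
\begin{equation}\label{kuga}
\lambda=2\Bigl(|\rho|^2-x^2-y^2-\sum_{p\in P}p^2\Bigr)=\alpha(\sigma)-\nu^2,
\end{equation}
where $\rho=(\frac n2,\dots,-\frac n2)$, respectively $(n+1,\dots,1)$. This defines $\alpha(\sigma)$, and $\alpha_k$ is the minimum of $\alpha(\sigma)$ over $\sigma\subset\wedge^k\pp$. Tempered representations contribute only to $\{0\}\cup[\alpha_k,+\infty)$ \cite[\S2]{CP}. The continuous spectrum of $L^2(\Gamma\backslash G)$ is tempered, because $M$ is compact.

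Let $R_r$ be the $r$-dimensional irreducible representation of $\SL(2,\CC)$. It is shown in \cite[\S\S2, 4.2, 4.5]{BC} that a representation which occurs has the infinitesimal character of a parameter $\psi:W_\RR\times\SL(2,\CC)\to{}^LG$ such that, in the standard representation,
\begin{equation}\label{psi}
\psi|_{\CC^\times\times\SL(2,\CC)}=\bigoplus_iz^{p_i}\bar z^{q_i}\otimes R_{r_i},\qquad|\mathrm{Re}(p_i+q_i)|\le2\theta.
\end{equation}
The $i$-th summand contributes to the infinitesimal character the segment of length $r_i$ centred at $p_i$. The next lemma is in substance in \cite{BC}.

\begin{lem}\label{window}
If $J(x,y;P)$ occurs and is not integral, then $\nu\le2\theta$.
\end{lem}

\begin{proof}
Each segment is contained in $\Lambda$ or disjoint from it. In the first case $p_i+q_i=2p_i-(p_i-q_i)$ is an integer, hence zero. Let $\psi'$ be the sum of the other summands. Their segments make up $\{x,y\}$, respectively $\{\pm x,\pm y\}$. A summand of $\psi'$ with $p_i+q_i=0$ has the wrong parity for ${}^LG$, so it has even multiplicity. This would force $x=y$, respectively $x=|y|$, which is impossible.

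In the complex case the summands are permuted by $(p,q)\mapsto(-q,-p)$. So $\{x,y\}=\{p,-q\}$ and $\nu=|p+q|\le2\theta$.

In the quaternionic case they are permuted by $(p,q)\mapsto\pm(q,p)$. So $\psi'$ consists of the four characters $\pm(p,q)$, $\pm(q,p)$, or of the two summands $\pm(p,p)\otimes R_2$, or of the four characters $\pm(p,p)$, $\pm(p',p')$. Accordingly $\{m,\nu\}$ is $\{|p\pm q|\}$, $\{1,2|p|\}$ or $\{|p\pm p'|\}$. One of the two numbers is $\le2\theta$, and it is not $m$.
\end{proof}

\subsection{Stable characters modulo 2}
A \emph{segment parameter} is a real Arthur parameter $\psi$ of the following kind. It is given by segments $\Sigma_1,\dots,\Sigma_l\subset\Lambda$, of lengths $r_i$ and centres $c_1\ge\dots\ge c_l$. In the complex case $\sum r_i=n+1$, and the restriction of $\psi$ to $\CC^\times\times\SL(2,\CC)$ is $\bigoplus(z/\bar z)^{c_i}\otimes R_{r_i}$. In the quaternionic case $c_l>0$, there is one more segment $\Sigma_0=[1,r_0]$, possibly empty, with $r_0+\dots+r_l=n+1$, and
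\[
\psi=\bigoplus_{i\ge1}\Bigl(\Ind_{W_\CC}^{W_\RR}(z/\bar z)^{c_i}\otimes R_{r_i}\Bigr)\ \oplus\ \mathrm{sgn}^{n+1-r_0}\otimes R_{2r_0+1}.
\]
Let $\Theta_\psi$ be the transfer to $G$ of the stable character that Arthur and Mok attach to $\psi$ on the quasi-split form. Expand it as
\[
\Theta_\psi=\sum_{x>y}c(x,y;P)\,I(x,y;P)+\text{tempered characters}.
\]

Let $\xi\in\Lambda^{n+1}$ be the concatenation of $\Sigma_1,\dots,\Sigma_l$ and then $\Sigma_0$, each written in decreasing order. It need not be dominant. Let $\Phi=\Phi^+\sqcup\Phi^-$ be the set of roots $e_i-e_j$, respectively of short roots $\pm e_i\pm e_j$, with the usual order. Let $\Phi_\psi\subset\Phi$ consist of those belonging to the Levi subgroup $L=\prod\GL(r_i)$, respectively $L=\prod_{i\ge1}\GL(r_i)\times\Sp(2r_0,\CC)$.

For $\beta\in\Phi$ fix $g_\beta$ in the Weyl group $W$ with $g_\beta\beta=e_1-e_2$. It is unique modulo the Weyl group $W_M$ of $M$. Call $\beta$ \emph{degenerate} if $g_\beta\xi$ is singular for $M$. Otherwise $g_\beta\xi$ is $W_M$-conjugate to a unique parameter $\xi_\beta=(x,y;P)$, and $x-y=\langle\beta,\xi\rangle$.

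\begin{lem}\label{parity}
The coefficients $c(x,y;P)$ are integers, with the following properties.
\begin{enumerate}
\item $c(x,y;P)\equiv\#\{\beta\in\Phi_\psi^+:\xi_\beta=(x,y;P)\}\pmod2$.
\item If $c(x,y;P)\ne0$, then $(x,y;P)=\xi_\beta$ for some $\beta\in\Phi^-\cup\Phi^+_\psi$.
\end{enumerate}
\end{lem}

\begin{proof}
The \emph{numerator} of a virtual character $\Theta$ is the function
\[
|\det(1-\mathrm{Ad}(\gamma a_t))_{\mathfrak g/(\mathfrak m+\mathfrak a)}|^{1/2}\,\Theta(\gamma a_t)\qquad(\gamma\in M,\ t>0).
\]
It is bounded if $\Theta$ is tempered, and equals $\tr\sigma(\gamma)(e^{\nu t}+e^{-\nu t})$ for $I(x,y;P)$. Hence $c(x,y;P)$ is the coefficient of $\tr\sigma(\gamma)e^{\nu t}$ in the numerator of $\Theta_\psi$. For $\eta\in\Lambda^{n+1}$, let $\mathbf e_\beta(\eta)$ be the product of $e^{\langle\beta,\eta\rangle t}$ and of the quotient given by Weyl's character formula for $M$ at the parameter $g_\beta\eta$. This quotient is zero or, up to sign, an irreducible character.

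Translate the $\Sigma_i$, $i\ge1$, by integers $T_1\gg\dots\gg T_l\gg0$. We obtain a parameter $\psi_+$ for which $\xi_+=\xi+T$ is regular dominant. By \cite{AMR}, its stable character is that of Adams and Johnson. By \cite[\S8]{AJ} this is a sum, with signs $\pm1$, of stable standard characters indexed by the terms of Zuckerman's formula for a character of $L$, that is, by the involutions of the Weyl group of $L$. Only the identity and the reflections in the roots of $\Phi_\psi$ give Levi subgroups relevant to $G$. Therefore
\begin{equation}\label{AJ}
\Theta_{\psi_+}=\pm D+\sum_{\beta\in\Phi^+_\psi}\pm I\bigl((\xi_+)_\beta\bigr),
\end{equation}
where $D$ is the sum of the discrete series with infinitesimal character $\xi_+$.

The finite-dimensional character with infinitesimal character $\xi_+$ is given by the same formula with $\Phi^+$ in place of $\Phi_\psi^+$. By Weyl's formula its numerator is $\sum_{\beta\in\Phi}\pm\mathbf e_\beta(\xi_+)$. So the numerator of $D$ is a combination of the $\mathbf e_\beta(\xi_+)$ with even coefficients. These vanish for $\beta>0$, since $D$ is tempered. By \eqref{AJ}, the numerator of $\Theta_{\psi_+}$ is thus $\sum_\beta n_\beta\mathbf e_\beta(\xi_+)$, where $n_\beta$ is odd exactly for $\beta\in\Phi_\psi$, and is zero for $\beta\in\Phi^+\setminus\Phi_\psi$.

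By Moeglin and Renard, $\Theta_\psi$ is obtained by multiplying $\Theta_{\psi_+}$ by $\sum_{T'\in WT}e^{-T'}$ and projecting on the infinitesimal character $\xi$. For symplectic groups this is the theorem of \cite[\S4.1]{MR1}, the operation being compatible with transfer by \cite[\S3]{MR1}. For unitary groups it follows from \cite{MR2}: there $\Theta_\psi$ and $\Theta_{\psi_+}$ are given by one and the same formula as signed sums of modules cohomologically induced in the weakly fair range, and cohomological induction commutes with coherent continuation.

The multiplication replaces $\mathbf e_\beta(\xi_+)$ by $\sum_{T'}\mathbf e_\beta(\xi+T-T')$. Since $|T-T'|$ is large for $T'\ne T$, the projection keeps only $T'=T$. So the numerator of $\Theta_\psi$ is $\sum n_\beta\mathbf e_\beta(\xi)$. As $\langle\beta,\xi\rangle<0$ for $\beta\in\Phi_\psi^-$, both assertions follow.
\end{proof}

The same expansion of Adams and Johnson shows that, if $\xi=\rho$, the transfer of the stable character to the compact inner form is $\pm$ the trivial character.

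\subsection{The global input}\label{input}
Let $\G^*$ be the quasi-split inner form of $\G$. A global parameter is a formal sum $\psi=\boxplus_i\,\mu_i[r_i]$, where the $\mu_i$ are unitary cuspidal representations of general linear groups over $E$, respectively $F$. Let $I_\psi$ be the part of the discrete trace formula of $\G$ cut out by the Satake parameters of $\psi$. Stabilisation gives
\begin{equation}\label{stab}
I_\psi(f)=\sum_H\iota(\G,H)\,S^H_\psi(f^H),
\end{equation}
the sum being over elliptic endoscopic data \cite{Ar3}, \cite[\S3.3]{Ar}. We use two consequences of the stable multiplicity formula \cite[Theorem 4.1.2]{Ar}, \cite[Theorem 5.1.2]{Mok}.
\begin{itemize}
\item[(S1)] If $\psi$ is a discrete parameter of $\G^*$, then $S^{\G^*}_\psi$ is a non-zero multiple of the product of the local stable characters $\Theta^*_{\psi_w}$.
\item[(S2)] In the complex case, every discrete automorphic representation of $\G$ belongs to some $\psi$. Moreover $S^H_\psi$ is a linear combination of the products of local stable characters attached to the parameters $\psi^H$ of $H$ that map to $\psi$. (See also \cite[\S3]{KMSW}.)
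\end{itemize}
The terms of $I_\psi$ which come from a proper Levi subgroup are tempered at $w_0$. Hence, for $\pi$ non-tempered, the coefficient of $\tr\pi(f_{w_0})$ in $I_\psi(f_{w_0}f^{w_0})$ is the trace of $f^{w_0}$ on $\mathrm{Hom}_G(\pi,L^2_{\mathrm{disc},\psi})$.

The following proposition is proved in \S\ref{global}.

\begin{prop}\label{exist}
Let $\psi_0$ be a segment parameter. In the complex case, assume that it consists of $a$ segments of a common length $r\ge2$, with $d\mid ar$, together with singletons. Then every non-tempered irreducible representation of $G$ with a non-zero coefficient in $\Theta_{\psi_0}$ occurs.
\end{prop}

\section{Spectral results: unitary groups}\label{SU}

In this section $G=\U(n,1)$. A segment $\Sigma$ is \emph{adapted} to $(x,y;P)$ if it contains $x$ and $y$, if $x=\max\Sigma$ or $x\in P$, and if $y=\min\Sigma$ or $y\in P$.

\begin{thm}\label{TU}
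Suppose that $x-y>2\theta$. Then $J(x,y;P)$ occurs if and only if it is integral and, for some $r$, the multiset $\{x,y\}\sqcup P$ contains a family of $d/\gcd(d,r)$ segments of length $r$, exactly one of which is adapted.
\end{thm}

For $d=1$ the condition on segments says that $P$ contains every element of $\Lambda$ strictly between $y$ and $x$. This is the condition for unitarity \cite{Kr}.

\begin{lem}\label{adapted}
Let $\psi$ be a segment parameter with infinitesimal character $(x,y,P)$, where $x>y$. The coefficient of $J(x,y;P)$ in $\Theta_\psi$ is odd if and only if exactly one segment of $\psi$ is adapted.
\end{lem}

\begin{proof}
Let $x^+$ be the least element of $P$ above $x$, and $y^-$ the greatest element of $P$ below $y$, when they exist. The composition series for $\U(n,1)$ are known \cite{Kr}, \cite[Ch.~5]{Co}. The standard modules containing $J(x,y;P)$ are the $I(x',y';P')$ with the same infinitesimal character and with $x'\in\{x,x^+\}$, $y'\in\{y,y^-\}$. Each contains it once. Since $P'$ has no repetition, $x'=x^+$ requires $x\notin P$, and $y'=y^-$ requires $y\notin P$.

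By Lemma \ref{parity}, $c(x',y';P')$ has the parity of the number of segments containing both $x'$ and $y'$. Such a segment contains $x$ and $y$. The coefficient of $J(x,y;P)$ is therefore congruent to
\[
\sum_{i:\ x,y\in\Sigma_i}\bigl(1+\mathbf 1_{x\notin P,\ x^+\in\Sigma_i}\bigr)\bigl(1+\mathbf 1_{y\notin P,\ y^-\in\Sigma_i}\bigr).
\]
The odd terms are those for which $\Sigma_i$ is adapted. There are at most two of them, because $x$ has multiplicity at most $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TU}]
If the condition holds, complete the family by singletons. Lemma \ref{adapted} and Proposition \ref{exist} then show that $\pi=J(x,y;P)$ occurs.

Conversely, suppose that $\pi$ occurs. It is integral by Lemma \ref{window}. By \eqref{stab} and (S2) there are $\psi=\boxplus\,\mu_i[r_i]$, $H$ and $\psi^H$ such that the stable character of $\psi^H_w$ has a non-zero transfer to $\G(F_w)$ for every $w$, and such that at $w_0$ this transfer involves $\pi$. The infinitesimal character of $\psi_{w_0}$ is then integral. By the first lines of the proof of Lemma \ref{window}, $\psi_{w_0}$ is a segment parameter.

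The multiplicity one theorem of \cite{MR2} provides a set $\Pi$ of pairwise inequivalent irreducible representations of $G$ such that $\Theta_{\psi_{w_0}}=\sum_{\pi'\in\Pi}\pm\pi'$, and such that all the endoscopic transfers attached to $\psi_{w_0}$ are combinations of members of $\Pi$. So $\pi\in\Pi$, and by Lemma \ref{adapted} exactly one segment of $\psi_{w_0}$ is adapted. It comes from a summand $\mu_j[r_j]$. This summand supplies $a_j$ segments of length $r_j$, where $a_j$ is the degree of $\mu_j$. It remains to show that $d\mid a_jr_j$, for then we can keep $d/\gcd(d,r_j)$ of these segments, including the adapted one.

Let $w$ be a finite place split in $E$. Then $\G(F_w)=\GL(N/d_w,D_w)$ for a division algebra $D_w$ of degree $d_w$, and $H_w$ is a Levi subgroup of $\GL(N)$. The stable character of $\psi^H_w$ is induced from $\prod\GL(a_ir_i)$, so it is supported on the classes meeting this subgroup. A regular class transfers to $\G(F_w)$ only if every irreducible factor of its characteristic polynomial has degree divisible by $d_w$. Hence $d_w\mid a_ir_i$ for all $i$. An algebra with an involution of the second kind splits at all other places, so $d$ is the least common multiple of the $d_w$.
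\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{gap} in the complex case]
As an $M$-module, $\pp=\CC^2\oplus V\oplus V^*$, where $\CC^2$ is trivial and $V$ is the standard representation of $\U(n-1)$ twisted by the character $-1$ of $\U(1)$. By the Lefschetz decomposition, for $k\le n$ the $M$-types of $\wedge^k\pp$ are the primitive parts $\sigma_{p,q}$ of $\wedge^pV\otimes\wedge^qV^*$ with $p+q\le\min(k,n-1)$. Put $v=\frac n2-p$ and $u=q-\frac n2$. For $\sigma_{p,q}$ we have
\[
P=[-\tfrac n2,\tfrac n2]\setminus\{u,v\},\qquad m=u+v,\qquad\alpha(\sigma_{p,q})=(v-u)^2,
\]
and the condition on $p+q$ reads $v-u\ge\max(h,1)$.

A point $\lambda\in(0,\alpha_k-\varepsilon)$ of the spectrum comes from a representation $J(x,y;P)$ which occurs, with $\sigma=\sigma_{p,q}$ and $2\theta<\nu<v-u$. It is integral, so $u<y<x<v$ and $x,y\in P$. Thus a segment is adapted exactly when it contains $x$ and $y$. Moreover $\lambda=(v-u)^2-(x-y)^2=4(x-u)(y-u)$. After a shift by $\frac n2$, Theorem \ref{TU} gives $\lambda\in\Ec_k$.

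Conversely, take data defining an element $\lambda$ of $\Ec_k$. Then $J(x,y;P)$ occurs. Some constituent of $I(x,y;P)$ contributes to the $k$-forms, and it is not tempered because $0<\lambda<\alpha_k$. It is $J(x,y;P)$, since $x$ and $y$ are both doubled and so no other Langlands quotient has this infinitesimal character. Intersecting finitely many groups $\Gamma$ gives (2).

Finally let $d=1$. We have $4ij\ge4(i+j-1)\ge4(h-1)$, and $4(h-1)\in\Ec_k$ if $h\ge3$. If $h\le2$, then $\alpha_k\le4$ and $\Ec_k$ is empty.
\end{proof}

As an example, let $d=n+1$. Then $r$ must divide $n+1$ and the segments must partition the multiset. So all the $\Ec_k$ are empty if $n+1$ is prime. For general $n$ and $k=0$, the segment through the second copy of $y$ must end at $y$, and the one through the second copy of $x$ must begin at $x$. Thus $r=x-y+1$ and $r\mid y$, which gives
\[
\Ec_0=\{n^2-(r-1)^2:\ 1<r<n+1,\ (n+1)/r\text{ an odd integer}\}.
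\]

\section{Spectral results: the quaternionic case}\label{SSp}

\subsection{Representations}
In this section $G=\Sp(n,1)$. At integral points, Baldoni Silva's classification \cite[Theorem 7.1]{BS} reads as follows in our coordinates. For integers $x>|y|$, the representation $J(x,y;P)$ is unitary if and only if
\begin{itemize}
\item[(a)] $|j|\in P$ for every non-zero integer $j$ with $y<j<x$; or
\item[(b)] $x+y=1$ and $\{1,\dots,x-2\}\subset P$.
\end{itemize}
In case (a) the parameter lies in the closure of the complementary series of $\sigma$. In that case all the constituents of $I(x,y;P)$ are therefore unitary \cite{Mi}.

\begin{thm}\label{TSp}
Suppose that $x-y>2\theta$. Then $J(x,y;P)$ occurs if and only if it is unitary and integral.
\end{thm}

\begin{proof}
Necessity is Lemma \ref{window}. For the converse we choose a segment parameter $\psi$ with the following property: exactly one non-degenerate $\beta\in\Phi^-\cup\Phi_\psi^+$ satisfies $\langle\beta,\xi\rangle\ge\nu$, this root is positive, and $\xi_\beta=(x,y;P)$. By Lemma \ref{parity}, $c(x,y;P)$ is then odd, and no other standard module in $\Theta_\psi$ contains $J(x,y;P)$. Proposition \ref{exist} concludes.

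Suppose that $y\ge0$. Then (a) holds. Take $r_0=0$, the segment $[y,x]$, and as singletons the elements of $P$ which are $\le y$ or $\ge x$. The vector $\xi$ is dominant, so negative roots pair with it non-positively. On $\Phi_\psi^+$ the pairing has maximum $x-y$, reached only at the highest root.

Suppose that $y<0$, so that $\nu=x+|y|$. In both cases (a) and (b), the multiset $\{x,|y|\}\sqcup P$ contains $[1,x]$. Take $r_0=x$, and the remaining elements as singletons. All coordinates of $\xi$ are positive, and $\xi_j>\xi_i$ with $j>i$ forces $\xi_j\le x$. So the pairing is $<x$ on $\Phi^-$, and also on the roots $e_i-e_j$ of $\Phi_\psi^+$. There remain the roots $e_i+e_j$, which correspond to pairs $x'>y'$ in $[1,x]$ and have pairing $x'+y'$. If $|y|=x-1$, only the pair $(x,|y|)$ reaches $\nu$. Otherwise (a) holds and $|y|$ appears twice in $\xi$. The root is then degenerate unless $|y|\in\{x',y'\}$, and again only $(x,|y|)$ reaches $\nu$.
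\end{proof}

\subsection{The $M$-types of differential forms}\label{Mtypes}
For $1\le u<v\le n+1$ put
\[
P_{u,v}=[1,n+1]\setminus\{u,v\},\qquad s=u+v,\qquad\delta=v-u.
\]
The corresponding representation $\tau_{u,v}$ of $\Sp(n-1)$ has highest weight $(2^{n+1-v},1^{v-u-1},0^{u-1})$.

\begin{lem}\label{types-lem}
The $M$-types of $\wedge^k\pp$ are the $(m,P_{u,v})$ with $(u,v,m)$ $k$-admissible.
\end{lem}

\begin{proof}
As an $M$-module, $\pp=(\CC^{2n-2}\otimes\CC^2)\oplus\CC^3\oplus\CC$, where $\Sp(1)$ acts irreducibly on $\CC^2$ and on $\CC^3$. By skew Howe duality \cite[\S3.8]{Ho}, $\wedge^\bullet(\CC^{2n-2}\otimes\CC^2)=\bigoplus\tau_{u,v}\otimes W_{u,v}$, where $W_{u,v}$ is the irreducible representation of $\Sp(4,\CC)$ with infinitesimal character $(v,u)$. A scalar $z$ of the Levi subgroup $\GL(2)$ acts in degree $\ell$ by $z^{\ell-2n+2}$.

Write $[j]_z=(z^j-z^{-j})/(z-z^{-1})$. By Weyl's formula, the character of $W_{u,v}$ at $\mathrm{diag}(z\zeta,z\zeta^{-1})\in\GL(2)$ is
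\[
\frac{[s]_z[\delta]_\zeta-[\delta]_z[s]_\zeta}{[3]_z-[3]_\zeta}=\sum_{m\ge1}g_m(z)\,[m]_\zeta,
\]
where
\begin{equation}\label{gm}
g_m=\Bigl[\frac{s-\max(m,\delta)}2\Bigr]_{z^2}\,[\min(m,\delta)]_z
\end{equation}
if $m\le s$ and $m\equiv s\pmod2$, and $g_m=0$ otherwise. Indeed, put $g_0=0$ and $g_{-1}=-g_1$. After clearing the denominator the identity becomes
\[
(z^2+z^{-2})g_m-g_{m-2}-g_{m+2}=[s]_z\mathbf 1_{m=\delta}-[\delta]_z\mathbf 1_{m=s}.
\]
For $m\ne\delta$ this is immediate. For $m=\delta$ it is the relation $[u]_{z^2}[\delta+2]_z-[u-1]_{z^2}[\delta]_z=[\delta+2u]_z$.

Now tensor with $\wedge^\bullet(\CC^3\oplus\CC)$. The multiplicity of $(m,P_{u,v})$ in $\wedge^k\pp$ is the coefficient of $z^h$ in
\[
G_m=(z^2+z+z^{-1}+z^{-2})\,g_m+(z+2+z^{-1})(g_{m-2}+g_m+g_{m+2}).
\]
This vanishes unless $m\le s$ and $m\equiv s\pmod 2$, which we assume. For $m\le s-2$ the Laurent polynomial $g_m$ has degree $s-3-|\delta-m|$. Its exponents go down in steps of $2$ if $\min(m,\delta)\ge2$, and in steps of $4$ otherwise. There are three cases.
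\begin{itemize}
\item If $m\ne\delta$, let $m'=m\pm2$ be on the side of $\delta$. Then $G_m$ has degree $\deg g_{m'}+1=s-|\delta-m|$. No exponent is missing: if $\delta\ge2$ then $g_{m'}$ has steps of $2$, and if $\delta=1$ then $g_{m-2}+g_m=[s-m+1]_z$.
\item If $m=\delta\ge2$, then $G_m$ has degree $s-1$ and no exponent is missing.
\item If $m=\delta=1$, then $G_1=(z^2+z+z^{-1}+z^{-2})[u]_{z^2}+(z+2+z^{-1})[u-1]_{z^2}$. It has degree $2u=s-1$, and the missing exponents are those $\equiv2u+2\pmod4$.\qedhere
\end{itemize}
\end{proof}

We can now check \eqref{alpha}. By \eqref{kuga}, $\alpha(\sigma)=s^2+\delta^2-m^2$. If $m\le\delta$, this is at least $s^2\ge(h+1)^2$. If $m=\delta+e$ with $e\ge2$, then $s\ge h+e$ and $\alpha(\sigma)=s^2-2\delta e-e^2$. The inequality $\delta\le s-e$ gives $\alpha(\sigma)\ge(s-e)^2\ge\max(h,1)^2$. For $h\ge n$, the inequality $\delta\le2n+2-s$ gives
\[
\alpha(\sigma)\ge h^2+2e(2h-2n-2+e)\ge h^2+8(h-n).
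\]
The first of these three bounds is attained for $h\ge2$, with $s=h+1$ and $m=\delta\in\{1,2\}$. The second is attained by $(u,v,m)=(1,h+1,h+2)$ for $1\le h\le n$, and by $(1,2,3)$ for $h=0$. The third is attained by $(h+1-n,\,n+1,\,2n+2-h)$ for $n\le h<2n$; for $h=2n$ it exceeds the first.

\subsection{Proof of Theorem \ref{main}}
Take data defining an element $\lambda$ of $\Ec_k$. By Lemma \ref{types-lem}, some constituent $\pi$ of $I(x,y;P_{u,v})$ contributes to the $k$-forms, with eigenvalue $\lambda$. Condition \eqref{types} implies (a), so $\pi$ is unitary. It is integral, and it is not tempered because $0<\lambda<\alpha_k$. By Theorem \ref{TSp} it occurs. This proves (2). Note that $4\mid\lambda$, because $x+y\equiv u+v\pmod2$.

Conversely, let $\lambda\in(0,\alpha_k-\varepsilon)$ lie in the spectrum. It comes from a unitary $J=J(x,y;P_{u,v})$ with $(u,v,x+y)$ $k$-admissible and $\nu>2\theta$. By Lemma \ref{window}, $x$ and $y$ are integers. If (a) holds, then neither $u$ nor $v$ lies strictly between $y$ and $x$. The case $y\ge v$ is excluded by $x+y\le u+v$, so \eqref{types} holds and $\lambda\in\Ec_k$.

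Suppose that (b) holds and (a) fails. Then $x=u+1$ and $y=-u$, so that
\[
\lambda=2\bigl(v^2-(u+1)^2\bigr).
\]
Here $v-u$ is odd and $\lambda>0$, so $v\ge u+3$. Admissibility gives $h\le2u+1$. The same $\lambda$ is produced by the data
\[
(u',v',x',y')=(u+2,\ v,\ u+2,\ -u-1),
\]
which satisfy \eqref{types}. The triple $(u+2,v,1)$ is $k$-admissible unless $v=u+3$ and $h\equiv2u+2\pmod4$. We show that in this last case $J$ does not contribute to the $k$-forms.

Put $b=n-u-2$. By \cite[Theorem 6.16]{VZ} and translation to the wall, $J$ is cohomologically induced, in the weakly good range, from the character $(0^b,-1,-1,0^{u+1})$ of $\U(b)\times\U(2)\times\Sp(u,1)$. If $\mathfrak u$ is the nilradical of the corresponding parabolic subalgebra, then $\mathfrak u\cap\pp=(\CC^b\oplus\CC^2)\otimes\CC^2$, the last factor being the standard representation of $\Sp(1)\subset K$. By \cite[Theorem 5.35]{KV}, the highest weight of a $K$-type of $J$ is a highest weight of $\U(b)\times\U(2)\times\Sp(u)\times\Sp(1)$ in
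\[
\CC_{(2^b,1,1,0^u)}\otimes S^\bullet(\mathfrak u\cap\pp).
\]
The weights of $\Sp(n)$ in $\wedge^\bullet\pp$ have coordinates $\le2$. By Cauchy's formula, this leaves three $K$-types:
\[
(2^b,1,1,0^u)\otimes\CC,\qquad(2^b,2,1,0^u)\otimes\CC^2,\qquad(2^b,2,2,0^u)\otimes\CC.
\]
The second appears in $\wedge^k\pp$ only for odd $k$. For the other two, apply \eqref{gm} to $\pp=\CC^{2n}\otimes\CC^2$, that is, with $n$ in place of $n-1$. Both have exactly $u$ zero coordinates, so their multiplicity is the coefficient of $z^h$ in $[u+1]_{z^2}$. This vanishes unless $h\equiv2u\pmod4$. The proof of (1) is complete.\qed

\subsection{The first eigenvalue}
We prove Corollary \ref{gap} in the quaternionic case. Let $\lambda=s^2+\delta^2-m^2-\nu^2$ be an element of $\Ec_k$. Recall that $s\ge h+1$, so that $4s\ge8\lceil h/2\rceil$.

If $|y|<x\le u$, then $\lambda\ge2(v^2-(u-1)^2)=2(\delta+1)(s-1)$. For $\delta=1$ this is $8u\ge8\lceil h/2\rceil$. For $\delta\ge2$ it is at least $4s$.

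If $u\le y<x\le v$, then $1\le\nu\le\delta-2$, since $\lambda>0$ and $\nu\equiv\delta\pmod2$. When $m\le s-2$ we get $\lambda\ge4(s+\delta-2)\ge4s$. When $m=s$, admissibility gives $h\le\delta\le n$, and $\lambda\ge4(\delta-1)\ge4(h-1)$.

Thus $\lambda\ge8\lceil h/2\rceil$ if $h>n$, and $\lambda\ge4(h-1)$ if $h\le n$. The first value is given by $u=x=\lceil h/2\rceil$, $v=u+1$, $y=1-u$. It is $<\alpha_k$ except for $(n,k)=(2,1)$, where both equal $16$. For $3\le h\le n$ the second value is given by $(u,v,x,y)=(1,h+1,h,2)$, and it is $<h^2$. For $h\le2$ we have $\alpha_k\le4$.\qed

\section{Completion of the global argument}\label{global}

We prove Proposition \ref{exist}. Fix a non-empty finite set $S$ of finite places of $F$, outside which $\G$ is quasi-split at all finite places. In the complex case, enlarge $S$ so that it contains a place split in $E$ and a place not split in $E$. In the quaternionic case, choose a CM extension $E/F$ in which no place of $S$ splits.

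\subsection{A global parameter}

\begin{lem}\label{globalise}
There is a discrete global parameter $\psi$ of $\G^*$ with the following properties.
\begin{enumerate}
\item $\psi_{w_0}=\psi_0$, and at the other real places $\psi_w$ is a segment parameter with $\xi=\rho$.
\item If $w\in S$ is not split in $E$, then $\psi_w$ is trivial on Deligne's $\SL(2)$, and exchanging the two copies of $\SL(2)$ turns it into a discrete tempered parameter.
\item If $w\in S$ is split in $E$, then for each summand $\mu[r]$ of $\psi$ the components of $\mu$ above $w$ are supercuspidal, and $d$ divides $r\deg\mu$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $E'/F'$ be a CM extension, $\omega$ its quadratic character and $U$ its norm one torus. A compact subgroup of a finite product $\prod U(F'_w)$ injects into the compact group $U(F')\backslash U(\Ab_{F'})$, so its characters extend. Pull back by $z\mapsto z/\bar z$ and multiply by a fixed unitary Hecke character extending $\omega^e$. We obtain Hecke characters $\chi$ of $E'$ with $\chi|_{\Ab_{F'}^\times}=\omega^e$. We may prescribe their archimedean components $(z/\bar z)^c$, subject to $2c\equiv e\pmod2$. We may also prescribe their components at finitely many non-split places, subject to the condition on $F_w'^\times$. Finally, at finitely many split places, we may prescribe the restriction of one of the two components to the units.

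At each real place $w\ne w_0$, cut $\rho$ into segments of the same lengths as those of $\psi_0$, keeping $\Sigma_0$ in the quaternionic case. Each segment of $\psi_0$ now has a counterpart at every real place.

\emph{The quaternionic case.} For $i\ge1$ choose a character $\chi_i$ of $E$ with $e=r_i-1$, whose archimedean exponents are the centres of the $i$-th segments. We arrange that at each $w\in S$ the $2l$ characters $\chi_{i,w}^{\pm1}$ are distinct. The representation $\Ind_E^F\chi_i$ is cuspidal with central character $\omega^{r_i}$. It is orthogonal if $r_i$ is odd, and symplectic if $r_i$ is even. So
\[
\psi=(\Ind_E^F\chi_1)[r_1]\boxplus\dots\boxplus(\Ind_E^F\chi_l)[r_l]\boxplus\omega^{n+1-r_0}[2r_0+1]
\]
has distinct orthogonal summands and trivial determinant. At $w\in S$ the summands remain irreducible and distinct, which gives (2).

\emph{The complex case.} By the Grunwald--Wang theorem for local degrees \cite[Ch.~X]{AT}, there is a totally real cyclic extension $F'/F$ of degree $a$, with local degree $a$ at the places of $S$ split in $E$, and local degree $1$ at the other places of $S$. Choose a character $\chi$ of $E'=EF'$ with $e=N-r$, as follows. Above each real place of $F$, its exponents are the centres of the $a$ segments of length $r$. Above each non-split $w\in S$, its $a$ components are distinct. Above each split $w\in S$, its restriction to the units has trivial stabiliser in $\mathrm{Gal}(F'/F)$.

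The automorphic induction $\mu=\Ind_{E'}^E\chi$ \cite{AC} is conjugate self-dual, and it is supercuspidal above the split places of $S$, hence cuspidal. At a non-split $w\in S$ its parameter is a sum of distinct conjugate self-dual characters of sign $(-1)^e$. The global sign is compatible with localisation \cite[Theorem 2.4.10]{Mok}, so $\mu$ has sign $(-1)^e$ and $\mu[r]$ has sign $(-1)^{N-1}$. If $ar<N$, the same construction applied to the $N-ar$ singletons gives a representation $\mu'$. Then $\psi=\mu[r]\boxplus\mu'[1]$, or $\psi=\mu[r]$ if $ar=N$, has the required properties, since $d$ divides $ar$ and $N$.
\end{proof}

\subsection{Test functions}
We choose, for each $w\ne w_0$, a function $f_w$ on $\G(F_w)$ whose transfer $f_w^*$ to $\G^*$ satisfies $\Theta^*_{\psi_w}(f_w^*)\ne0$.

At a real place $w\ne w_0$ take $f_w=1$. This works by the remark after Lemma \ref{parity}. At a finite place outside $S$ the group is quasi-split and $\Theta^*_{\psi_w}\ne0$. At almost all of these places we can take the unit of the spherical Hecke algebra.

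Let $w\in S$ be split in $E$. By (3), $\Theta^*_{\psi_w}$ is induced from the Aubert dual of a discrete series of a Levi subgroup which transfers to $\G(F_w)$. The Jacquet--Langlands transfer commutes, up to sign, with induction and with Aubert duality \cite{Ba}. So the transfer of $\Theta_{\psi_w}^*$ is, up to sign, the character of a non-zero representation, and $f_w$ exists.

Let $w\in S$ be non-split. By (2) and \cite[Theorem 5.4.1]{AGIKMS}, $\Theta^*_{\psi_w}$ is a sum, with signs, of the Aubert duals of the members of a discrete series packet. On the regular elliptic set, Aubert duality changes a character only by a sign. By the orthogonality relations, $\Theta^*_{\psi_w}$ is therefore non-zero at some strongly regular elliptic element. Elliptic tori transfer to all inner forms \cite[\S10]{Ko}, so this element corresponds to some $\gamma\in\G(F_w)$. Let $\mathbf T$ be its centraliser, and $V$ a small compact open neighbourhood of $\gamma$ in $\mathbf T(F_w)$. Choose $f_w$ with regular support, whose orbital integrals are $1$ at the stable conjugates of the elements of $V$ and $0$ elsewhere. Characters are locally constant on the regular set, so Weyl's integration formula gives $\Theta^*_{\psi_w}(f^*_w)\ne0$.

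For this last function we have $f_w^H=0$ for every endoscopic datum $H\ne\G^*$. Indeed, the semisimple element of the datum is not central in $\widehat G$. Since $\mathbf T$ is elliptic, the group of Galois invariants of $\widehat{\mathbf T}/Z(\widehat G)$ is finite. So, whenever $\mathbf T$ comes from $H$, this element defines a non-trivial character $\kappa$ of the finite group
\[
\ker\bigl(H^1(F_w,\mathbf T)\to H^1(F_w,\G)\bigr),
\]
which parametrises the conjugacy classes in a stable class \cite[\S4]{Ko}. The orbital integrals of $f_w$ are constant on stable classes, so its $\kappa$-orbital integrals vanish.

\subsection{Conclusion}
Let $f^{w_0}$ be the product of these functions. Since $S$ contains a non-split place, only $H=\G^*$ remains in \eqref{stab}. By (S1) there is a constant $C\ne0$ such that
\[
I_\psi(f_{w_0}f^{w_0})=C\,\Theta_{\psi_0}(f_{w_0})
\]
for all $f_{w_0}$. Let $\pi$ be non-tempered, with a non-zero coefficient in $\Theta_{\psi_0}$. By linear independence of characters and \S\ref{input}, $f^{w_0}$ has a non-zero trace on $\mathrm{Hom}_G(\pi,L^2_{\mathrm{disc},\psi})$. As $f^{w_0}$ is constant on the compact real factors, this space contains a non-zero vector fixed by these factors and by a compact open subgroup of the finite adelic points. Hence $\pi$ embeds in $L^2(\Gamma\backslash G)$ for some congruence subgroup $\Gamma\subset\G(F)$.\qed

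\end{document}
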